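\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\D}[2]{D(#1 \parallel #2)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf [#1]}.\ }

\title{A Short Proof of the Embeddability of Delaunay Triangulations
in Anisotropic, Normed, and Bregman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a divergence on the plane that has strictly convex balls and meets two
regularity conditions, a theorem of Canas and Gortler states that the
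straight-edge dual of any orphan-free Voronoi diagram is embedded, has strictly
convex faces, and covers the convex hull of the sites. We give a short,
self-contained proof. Two dual faces cannot overlap, because a certain
real-valued angle would then gain $2\pi$ on a closed walk around their Minkowski
difference. The faces cover the hull, because a weighted average of the nearest
sites winds once around each of its interior points. The argument needs no
prior study of the topology of Voronoi edges or regions, and so it also
dispenses with two technical hypotheses of the original proof.
\end{abstract}

\section{Introduction}

The Delaunay triangulation is obtained from the Euclidean Voronoi diagram by
joining neighboring sites with segments. The same construction can be carried
out for any notion of distance, but the segments may then cross, and the faces
may fail to fill the convex hull of the sites. It is natural to ask which
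properties of the diagram prevent this.

For some distances the shape of the balls is enough. If the balls are convex and
the boundaries of any two meet at most twice, the straight-edge Delaunay graph
has no crossings~\cite{MSW,KP}. Bregman diagrams and their triangulations can be
studied by lifting to the graph of a convex function~\cite{Bregman}. The
anisotropic diagrams of Labelle and Shewchuk~\cite{LS} and of Du and
Wang~\cite{DW} are harder to handle. Their balls are ellipses, which may cross
four times, and their regions may have \emph{orphans}: components that do not
contain the site.

Canas and Gortler showed that the absence of orphans guarantees an embedded
dual, first for the diagrams of Du and Wang~\cite{CG12}, and then for a class of
divergences that also includes Bregman divergences and smooth, strictly convex
norms~\cite[Theorem~2]{CG15}. Theirs is the only proof of the general theorem
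that we know of. It has three stages. The first establishes the topology of the
primal diagram, using the Jordan curve theorem, Carath\'eodory's theorem on
conformal maps, and the non-planarity of $K_{3,3}$. The second identifies the
boundary of the dual, using Brouwer's fixed point theorem. The third excludes
fold-overs, using a discrete Poincar\'e--Hopf theorem~\cite{1form}.

In this paper we prove the same theorem (theorem~\ref{th:main}) by comparing two
dual elements directly. A single lemma (lemma~\ref{lem:overlap}) shows that they
cannot overlap, whether or not they are adjacent, and takes the place of the
first and third stages. Beyond compactness and connectedness, the only topology
used is that a continuous, nowhere zero vector field on a square or a disk has a
continuous argument (polar angle). The planarity of the dual graph, which is the
starting point in~\cite{CG15}, becomes a corollary.

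Several ingredients are not new. The emptiness of the triangle spanned by a point
and two of its nearest sites, the first-order analysis at a Voronoi vertex, and
the idea of mapping a large circle to the boundary of the hull all come
from~\cite{CG15}; we prove the versions we need. Following the direction of the
difference of two moving points is the device behind Hopf's proof of the
Umlaufsatz~\cite{Hopf} and the van Kampen and Wu invariants of graph drawings
(see~\cite{Skopenkov,Alkin}). Testing convex polygons for overlap by their
Minkowski difference is standard~\cite[Chapter~13]{deBerg}, as is mapping a space
to the nerve of a cover by a partition of unity.

\section{Voronoi diagrams with respect to divergences}\label{sec:setup}

A \emph{divergence} is here a function $D:\R^2\times\R^2\to[0,\infty)$,
continuous in each argument, such that $\D{p}{p}=0$, the function $\D{x}{\cdot}$
is $\mathcal{C}^1$ away from $x$, and
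\begin{equation}\label{eq:convex}
\D{z}{p}<\max\{\D{x}{p},\D{y}{p}\}
\quad\text{whenever $z$ lies strictly between $x\neq y$.}
\end{equation}
Inequality~\eqref{eq:convex} holds if $D$ is strictly convex in its first
argument, as is assumed in~\cite{CG15}. It also holds for strictly convex norms
and for the quadratic divergences $[(x-p)^tQ(p)(x-p)]^{1/2}$. It implies that the
sublevel sets of $\D{\cdot}{p}$, the \emph{balls} centered at $p$, are convex,
and (taking $y=p$) that $\D{x}{p}>0$ for $x\ne p$.

Let $S\subset\R^2$ be a finite set of sites which, as in~\cite{CG15}, are not all
colinear. To every point $p$ we associate its divergence from the sites, its set
of nearest sites, and its \emph{cell}:
\[
d(p)=\min_{s\in S}\D{s}{p},\qquad
N(p)=\{s\in S:\D{s}{p}=d(p)\},\qquad
\Delta(p)=\conv N(p).
\]
By continuity,
\begin{equation}\label{eq:near}
N(q)\subseteq N(p)\quad\text{for all $q$ sufficiently close to $p$.}
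\end{equation}

\begin{definition}
For $I\subseteq S$, let $\Vor_I=\{p:N(p)=I\}$. The sets $\Vor_a$ are the Voronoi
regions, and the non-empty sets $\Vor_{ab}$ with $a\neq b$ are the Voronoi edges.
A Voronoi vertex is a point $v$ with $|N(v)|\ge3$.
\end{definition}

\begin{definition}
A point $p$ with $|N(p)|\ge2$ is regular if the gradients
$g_s=\nabla_p\D{s}{p}$, $s\in N(p)$, are distinct extreme points of their convex
hull.
\end{definition}

These gradients exist because $N(s)=\{s\}$ for every site, so that $p$ is not a
site. We make the two assumptions of~\cite[Section~2]{CG15}.

\begin{assumption}[Bounded anisotropy]\label{ass:BAA}
Let $L$ be the line through two points $w,w'$, and let $r\notin L$. There is
$\mu=\mu(w,w',r)$ with the following property. If $\|p\|>\mu$, if $p$ and $r$ are
on the same side of $L$, and if $\D{\cdot}{p}$ attains its minimum over $L$ at a
point $m\in[w,w']$, then $\D{r}{p}<\D{m}{p}$.
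\end{assumption}

\begin{assumption}[Extremal gradients]\label{ass:EGA}
Every Voronoi vertex is regular.
\end{assumption}

\subsection{Orphan-free diagrams and their duals}\label{sec:dualdef}

The region $\Vor_a$ contains $a$, and is open by~\eqref{eq:near}. The diagram is
\emph{orphan-free} if every region is connected, and hence path-connected.

A Voronoi edge is \emph{incident} to the Voronoi vertices in its closure and, if
it is unbounded, to an additional point $\infty$. We call these its \emph{ends}.
The \emph{primal graph} has the Voronoi vertices and $\infty$ as its nodes, and
one edge for each Voronoi edge that has an end. That such an edge has exactly two
ends will be proved, not assumed.

\begin{definition}\label{def:dual}
The straight-edge dual $G$ has the sites as vertices, and the segment $[a,b]$ as
the edge dual to each primal edge $\Vor_{ab}$. It has one face for each Voronoi
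vertex $v$, bounded by the duals of the edges incident to $v$.
\end{definition}

These are the vertices, edges and faces of the dual in~\cite[Sections~4.4
and~5]{CG15}. There, both graphs are first drawn with curved edges. The
straight-edge dual depends only on the incidences, so we have no need for that
drawing.

\section{Summary of results}\label{sec:summary}

Our goal is the following form of~\cite[Theorem~2]{CG15}. To avoid confusion with
the elements of the diagram, we speak of the \emph{corners} (extreme points) and
\emph{sides} of a convex polygon. Interiors are always taken in $\R^2$.

\begin{theorem}\label{th:main}
Under assumptions~\ref{ass:BAA} and~\ref{ass:EGA}, the straight-edge dual $G$ of
an orphan-free Voronoi diagram has non-degenerate, strictly convex faces, covers
$\conv S$, and is embedded. More precisely:
\begin{enumerate}[(i)]
\item For each Voronoi vertex $v$, the cell $\Delta(v)$ is a polygon whose
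corners are exactly the sites in $N(v)$, and whose sides are exactly the duals of
the edges incident to $v$. Thus $\Delta(v)$ is the face dual to $v$.
\item There are finitely many faces, and their union is $\conv S$.
\item The faces dual to two distinct Voronoi vertices meet in a common side, in a
common corner, or not at all. Every site is a corner of a face, and every edge of
$G$ is a side of a face.
\end{enumerate}
\end{theorem}

Splitting each face into a fan of triangles therefore triangulates $\conv S$.
The structure of the primal graph also follows. Call a segment in
$\partial\conv S$ a \emph{hull edge} if it joins two sites and contains no other.

\begin{corollary}\label{cor:primal}
Each set $\Vor_I$ with $|I|\ge3$ has at most one point. Each primal edge has
exactly two ends, and $\infty$ is one of them if and only if its dual is a hull
edge. The graph $G$ is simple, connected and plane, and the primal graph is its
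planar dual.
\end{corollary}

\begin{remark}
In~\cite[Section~4.1]{CG15} it is further assumed that the components of Voronoi
edges are path-connected, and that regions are bounded by Jordan curves. We use
neither hypothesis.
\end{remark}

We will repeatedly use the following version of the empty circum-ball property.

\begin{proposition}[Empty hulls]\label{prop:empty}
If $\emptyset\ne I\subseteq N(p)$, then the only sites in $\conv(I\cup\{p\})$ are
those in $I$. In particular, $\Delta(p)$ contains no site outside $N(p)$, and
every site in $N(p)$ is an extreme point of $\Delta(p)$.
\end{proposition}
\begin{proof}
If $p$ is a site then $I=\{p\}$, so assume that it is not. Since balls are
convex, $\D{\cdot}{p}\le d(p)$ on $\conv(I\cup\{p\})$. A point $z$ of this hull
outside $I\cup\{p\}$ lies strictly between two points of the hull.
By~\eqref{eq:convex} it satisfies $\D{z}{p}<d(p)$, so it is not a site. For the
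last claims, take $I=N(p)$ and $I=N(p)\setminus\{s\}$.
\end{proof}

Section~\ref{sec:primal} describes the diagram near a regular point.
Section~\ref{sec:boundary} uses bounded anisotropy to show that the cells leave
no gaps, and section~\ref{sec:interior} uses orphan-freedom to show that the
cells of regular points do not overlap. These two arguments are independent of
each other.

\section{Primal Voronoi diagram}\label{sec:primal}

All that we need to know in advance about the primal diagram is contained in one
lemma.

\begin{lemma}[Incidence at regular points]\label{lem:local}
Let $p$ be a regular point of an orphan-free diagram.
\begin{enumerate}[(a)]
\item For each $a\in N(p)$ there is a path from $p$ to $a$ in $\{p\}\cup\Vor_a$.
\item If $p$ is a Voronoi vertex, at least $|N(p)|$ Voronoi edges are incident to
it. Every edge $\Vor_{ab}$ incident to it has $a,b\in N(p)$ and contains a
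regular point.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:near}, only the sites $s\in N(p)$ can be nearest to points close to
$p$. For these sites,
\[
\D{s}{p+tu}=d(p)+t\langle g_s,u\rangle+o(t)\qquad\text{as }t\to0^+,
\]
uniformly for $u$ in a bounded set.

\step{Part (a)} Since $g_a$ is extreme, there is $u$ for which $a$ is the only
minimizer of $\langle g_s,u\rangle$. Then $p+tu\in\Vor_a$ for all small $t>0$.
Follow this short segment, and continue to $a$ inside the path-connected set
$\Vor_a$.

\step{Part (b)} Let $[g_a,g_b]$ be one of the $|N(p)|$ sides of the polygon
$\conv\{g_s:s\in N(p)\}$, and let $u$ be its inner normal, so that $a$ and $b$
are the only minimizers of $\langle g_s,u\rangle$. Fix a small $\delta>0$. For all
small $t>0$, the points of the segment with endpoints
$p+t(u\pm\delta(g_b-g_a))$ have no nearest sites other than $a$ and $b$. One
endpoint is in $\Vor_a$ and the other is in $\Vor_b$, so the segment meets
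$\Vor_{ab}$. Hence $\Vor_{ab}$ is incident to $p$.

If $\Vor_{ab}$ is any edge incident to $p$, then $a,b\in N(p)$
by~\eqref{eq:near}. The gradients $g_a,g_b$ differ at $p$, and therefore near
$p$, so the points of $\Vor_{ab}$ close to $p$ are regular.
\end{proof}

\section{Embeddability of the Delaunay triangulation}\label{sec:dual}

\subsection{Boundary}\label{sec:boundary}

We first show that an interior point of the hull, if added as a new site, would
receive a bounded region. This is the only use of assumption~\ref{ass:BAA}.

\begin{lemma}\label{lem:far}
If $y$ is an interior point of $\conv S$, then $\D{y}{p}>d(p)$ for all $p$ of
sufficiently large norm.
\end{lemma}
\begin{proof}
Suppose that $p\notin\conv S$ and $\D{y}{p}\le d(p)$. The segment $[y,p]$ crosses
a side $[w,w']$ of $\conv S$ at a point $z$, and $\D{z}{p}<d(p)$
by~\eqref{eq:convex}. Let $L$ be the line through the sites $w,w'$. The convex set
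$\{x:\D{x}{p}<d(p)\}$ contains $z$ but neither $w$ nor $w'$, so it meets $L$ only
within $[w,w']$. Hence $\D{\cdot}{p}$ attains its minimum over $L$ at a point
$m\in[w,w']$, and $\D{m}{p}<d(p)$.

The point $r=2w-y$ is on the same side of $L$ as $p$. If $\|p\|>\mu(w,w',r)$, then
assumption~\ref{ass:BAA} gives $\D{r}{p}<d(p)$. Since $w$ is the midpoint of $y$
and $r$, \eqref{eq:convex} then gives $\D{w}{p}<d(p)$, which is impossible for a
site. So $\|p\|$ is at most the largest of finitely many constants $\mu$, one for
each side of $\conv S$.
\end{proof}

\begin{lemma}[No gaps]\label{lem:cover}
Every interior point of $\conv S$ lies in a cell. Moreover, $\Vor_{ab}$ is
unbounded if and only if $[a,b]$ is a hull edge.
\end{lemma}
\begin{proof}
If $y\in\conv I$, then $\D{y}{p}\le d(p)$ for all $p\in\Vor_I$. So if $\Vor_I$ is
unbounded, then $\conv I\subseteq\partial\conv S$ by lemma~\ref{lem:far}, and
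$\conv I$ is a site or a hull edge by proposition~\ref{prop:empty}.

Now fix an interior point $y$ of $\conv S$. Let $K$ be a closed Euclidean disk
centered at $y$, so large that its boundary circle $C$ meets no bounded set
$\Vor_I$, and $\D{y}{\cdot}>d$ on $C$. For $\varepsilon>0$, consider the
continuous map
\[
f(p)=\frac{\sum_{s\in S}\lambda_s(p)\,s}{\sum_{s\in S}\lambda_s(p)},
\qquad \lambda_s(p)=\max\{0,\ d(p)+\varepsilon-\D{s}{p}\}.
\]
If $\varepsilon$ is small enough, then
\begin{equation}\label{eq:nerve}
f(X)\subseteq\bigcup_{q\in X}\Delta(q)\qquad\text{for $X=K$ and for $X=C$.}
\end{equation}
Indeed, if $I\subseteq S$ is contained in no $N(q)$ with $q\in X$, then
$\max_{s\in I}\D{s}{\cdot}-d$ has a positive minimum on the compact set $X$. Once
$\varepsilon$ is below these finitely many minima, no such $I$ can equal
$\{s:\lambda_s(p)>0\}$ for a point $p\in X$.

Take $\varepsilon$ also so small that $\D{y}{\cdot}>d+\varepsilon$ on $C$. For
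$p\in C$, the convex set $\{x:\D{x}{p}<d(p)+\varepsilon\}$ contains $p$ and $f(p)$
but not $y$. The straight-line homotopy from $f|_C$ to the inclusion of $C$
therefore avoids $y$, and so $f|_C$ winds once around $y$. It follows that
$y\in f(K)$, and by~\eqref{eq:nerve} $y$ lies in a cell.

It also follows that $f(C)$ meets every ray from $y$. By~\eqref{eq:nerve}, $f(C)$
is covered by sets $\conv I$ with $\Vor_I$ unbounded, which are sites or hull
edges. The ray through the midpoint of a hull edge $[a,b]$ meets
$\partial\conv S$ nowhere else, so $[a,b]$ must be one of these sets.
\end{proof}

\subsection{Interior}\label{sec:interior}

The next lemma is the heart of the proof.

\begin{lemma}[No overlaps]\label{lem:overlap}
If $p\ne q$ are regular points of an orphan-free diagram, then $\Delta(q)$ does
not meet the interior of $\Delta(p)$.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:local}(a), choose for each $a\in N(p)$ a path
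$\alpha_a:[0,1]\to\{p\}\cup\Vor_a$ from $p$ to $a$, and for each $b\in N(q)$ a path
$\beta_b:[0,1]\to\{q\}\cup\Vor_b$ from $q$ to $b$. Fix an argument $\theta_0$ of
the vector $q-p$.

Call $(a,b)\in N(p)\times N(q)$ \emph{admissible} if $a\ne b$. For such a pair,
$\alpha_a$ and $\beta_b$ are disjoint, because distinct regions are disjoint and
contain neither $p$ nor $q$. So the vector $\beta_b(\tau)-\alpha_a(\sigma)$ has a
unique continuous argument $\Theta_{ab}(\sigma,\tau)\in\R$ on the square $[0,1]^2$
with $\Theta_{ab}(0,0)=\theta_0$. The real number
\[
\theta(a,b)=\Theta_{ab}(1,1)
\]
is an argument of $b-a$.

\step{Changing one site changes $\theta$ by less than $\pi$}
Let $(a,b)$ and $(a',b)$ be admissible. Both $\Theta_{ab}(0,\cdot)$ and
$\Theta_{a'b}(0,\cdot)$ are continuous arguments of $\beta_b-p$ that start at
$\theta_0$. They therefore end at the same argument $\varphi$ of $b-p$.

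Every point $x$ of $\alpha_a$ has $a\in N(x)$, so $b\notin[x,a]$ by
proposition~\ref{prop:empty}. In other words, $b-x$ never points opposite to
$b-a$. Thus $\Theta_{ab}(\sigma,1)-\theta(a,b)$, which vanishes at $\sigma=1$,
never equals $\pm\pi$. Setting $\sigma=0$, and arguing likewise for $a'$, we get
\begin{equation}\label{eq:angles}
|\varphi-\theta(a,b)|<\pi,\qquad|\varphi-\theta(a',b)|<\pi.
\end{equation}
By proposition~\ref{prop:empty} again, $b\notin\conv\{p,a,a'\}$, so the vectors
$b-p$, $b-a$, $b-a'$ lie strictly on one side of a line through the origin. They
thus have arguments in an open interval of length $\pi$, which we may take to
contain $\varphi$. A vector has at most one argument at distance less than $\pi$
from $\varphi$, so by~\eqref{eq:angles} this interval contains $\theta(a,b)$ and
$\theta(a',b)$. Hence $|\theta(a,b)-\theta(a',b)|<\pi$.

Exchanging the roles of $p$ and $q$, which adds $\pi$ to every argument, gives
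$|\theta(a,b)-\theta(a,b')|<\pi$ for admissible pairs $(a,b)$ and $(a,b')$.

\step{A walk around the Minkowski difference}
Suppose that $\Delta(q)$ meets the interior of $\Delta(p)$. Then the origin is an
interior point of the polygon
\[
M=\Delta(q)-\Delta(p)=\conv\{b-a: a\in N(p),\ b\in N(q)\}.
\]
List the corners of $M$ counter-clockwise as $b_1-a_1,\dots,b_k-a_k$, with indices
modulo $k$. The points $b_i-a_{i+1}$ and $b_{i+1}-a_i$ belong to $M$, and their
midpoint is the midpoint of the side from $b_i-a_i$ to $b_{i+1}-a_{i+1}$. So both
lie on that side. Therefore, along the closed sequence
\[
(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ (a_3,b_2),\ \dots,\ (a_1,b_k),\ (a_1,b_1),
\]
the difference $b-a$ travels once around $\partial M$, each step staying within a
side. All these pairs are admissible, since $0\notin\partial M$.

Each step subtends an angle in $[0,\pi)$ at the origin. The change in $\theta$ is
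congruent to this angle modulo $2\pi$. It also lies in $(-\pi,\pi)$, because at
most one site changes, so it equals this angle. The changes in $\theta$ thus add
up to $2\pi$. But the sequence is closed, so they add up to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}]
By assumption~\ref{ass:EGA}, lemmas~\ref{lem:local} and~\ref{lem:overlap} apply to
all Voronoi vertices.

\step{Part (i)} By proposition~\ref{prop:empty}, $\Delta(v)$ has the
$|N(v)|\ge3$ sites of $N(v)$ as its corners, so it is a non-degenerate polygon
with $|N(v)|$ sides. Let $\Vor_{ab}$ be incident to $v$. By
lemma~\ref{lem:local}(b), $a$ and $b$ are corners of $\Delta(v)$, and
$[a,b]=\Delta(q)$ for a regular point $q\ne v$. By lemma~\ref{lem:overlap}, $[a,b]$
is not a diagonal, so it is a side. At least $|N(v)|$ edges are incident to $v$,
so every side arises in this way.

\step{Part (ii)} By lemma~\ref{lem:overlap}, the faces dual to distinct vertices
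have disjoint interiors. In particular, distinct vertices have distinct sets
$N(v)$, so there are finitely many. The cells that are not faces are finitely many
points and segments. By lemma~\ref{lem:cover}, the union of the faces is therefore
dense in $\conv S$ and, being closed, equals $\conv S$.

\step{Part (iii)} A site that lies in a face is a corner of it, by
proposition~\ref{prop:empty}. So, by~(ii), every site is a corner of a face. Two
faces have disjoint interiors, and so lie on opposite sides of some line. If they
meet, each intersects this line in a corner or a side. Their intersection is then
a site, or a segment joining two sites, and is thus a common corner or a common
side.

By~(i) and lemma~\ref{lem:cover}, an edge of $G$ is a side of a face or a hull
edge. The midpoint of a hull edge lies in a face by~(ii). It is not a site, so it
lies in the relative interior of a side contained in $\partial\conv S$. That side
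contains no sites but its endpoints, and so it is the given hull edge.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:primal}]
The first claim was shown in the proof of~(ii). By~(ii) and~(iii), $G$ is the
graph of a side-to-side tiling of $\conv S$ by convex polygons, so it is simple,
connected and plane. Each hull edge is a side of one face, and every other edge
is a side of two. By~(i), the finite ends of a primal edge are the vertices dual
to these faces. By lemma~\ref{lem:cover}, $\infty$ corresponds in the same way to
the outer face.
\end{proof}

\section{Conclusion and open problems}

The theorem of Canas and Gortler reduces to two winding number computations. The
one that excludes gaps relies on bounded anisotropy, and holds whether or not
there are orphans. The one that excludes overlaps relies on orphan-freedom, and
needs no condition at infinity.

Neither requires Voronoi edges to be connected, which is a separate result
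of~\cite{CG15}. We do not reprove that result in full. For readers who wish to see
the primal graph realized inside the diagram, Appendix~A shows that the two ends
of each primal edge are joined within its closure. Nothing above depends on the
appendix.

The question, raised in~\cite{CG15}, of what holds in higher dimensions is not
addressed here. The essential use of the plane is in lemma~\ref{lem:overlap},
where a direction is lifted to a real number.

\section*{Appendix A: primal edges join their ends}

This appendix is a complement to theorem~\ref{th:main}, and is not used in its
proof. We use the theorem of \v{S}ura-Bura (see~\cite{Remmert}): in a locally
compact Hausdorff space, every compact component has a base of neighborhoods that
are compact and open.

\begin{proposition}
Under the hypotheses of theorem~\ref{th:main}, let $\Vor_{ab}$ be incident to a
Voronoi vertex $v$. Then the component of $v$ in the closure $E$ of $\Vor_{ab}$ is
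unbounded or contains another Voronoi vertex.
\end{proposition}
\begin{proof}
Suppose not. Then $E$ is the disjoint union of a compact set $E_1$, whose only
Voronoi vertex is $v$, and a closed set $E_2$. Let $Z$ be the union of $E_2$, the
set $\{p:N(p)\not\subseteq\{a,b\}\}$, and the complement of an open disk containing
$E_1$. Then $Z$ is closed and $E_1\cap Z=\{v\}$. Put
\[
h=\D{a}{\cdot}-\D{b}{\cdot},\qquad \rho=\dist(\cdot,Z)-\dist(\cdot,E_1).
\]
Every zero of $h$ outside $Z$ lies in $E_1$, so $h$ and $\rho$ vanish together only
at $v$. Hence the function $\psi$ that equals $(h+i\rho)/(h-i\rho)$ where $\rho>0$,
and $1$ elsewhere, maps $\R^2\setminus\{v\}$ continuously to the unit circle. It
equals $-1$ exactly on $E_1\setminus\{v\}$. It equals $1$ far from $v$, and so has
degree zero on every circle centered at $v$.

On the other hand, the count in the proof of theorem~\ref{th:main}(i) shows that
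every edge incident to $v$ comes from a side of the polygon of gradients. So
$[g_a,g_b]$ is such a side; let $u$ be its inner normal. By the implicit function
theorem, the zeros of $h$ near $v$ form a $\mathcal{C}^1$ curve tangent to $u$,
across which $h$ changes sign. By the expansion in lemma~\ref{lem:local}, the half
of this curve that leaves $v$ in direction $u$ lies in $E$, and the other half
misses $E$. A small circle around $v$ therefore meets $E_1$ in a single point, at
which $h$ changes sign. On this circle $\psi$ takes the value $-1$ exactly once,
and crosses it, so it has degree $\pm1$. This is a contradiction.
\end{proof}

\end{document}
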